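\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{quest}{Question}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\bf THE INTERSECTION GRAPH CONJECTURE HOLDS FOR TWO LOOPS AND FAILS FOR THREE}\\
\vspace{.2in}
{\footnotesize ABSTRACT}\\
{\ }\\
\parbox{4.5in}{\footnotesize \ \ \ \ \ Chmutov, Duzhin and Lando conjectured that a chord diagram is determined, modulo the 4-term relation, by its intersection graph. They proved this for trees, and Mellor proved it for graphs with one loop, but it is false in general. We find the exact number of loops at which it breaks down. The conjecture holds, over the integers, for every graph with at most two loops, and also for a family of graphs with arbitrarily many loops. It fails for a graph with three loops: a pentagon with squares attached at two adjacent vertices. The two inequivalent diagrams are given explicitly and are distinguished by a hand calculation. They have 11 chords, the least number possible in characteristic zero.}
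\end{center}

\section{Introduction} \label{S:intro}

A Vassiliev invariant of order $n$ takes a value on every singular knot with $n$ double points, and this value depends only on the order in which the double points are met along the knot. Questions about such invariants therefore lead to questions about chord diagrams. We recall only what we need, and refer to \cite{bn,cdm} for the rest.

\begin{defn}
A {\bf chord diagram of degree $n$} is a cyclic word in $n$ letters, each occurring twice, considered up to renaming the letters. We picture the word along an oriented circle, with the two occurrences of a letter as the {\bf ends} of a chord.
\end{defn}

We will calculate with words in place of pictures. An expression $X_1\ot\cdots\ot X_s$ stands for a diagram in which the words $X_1,\dots,X_s$ occupy disjoint arcs, lying in any order around the circle. In an identity between such expressions, the rest of the diagram is arbitrary but is the same in every term. A letter shown once has its other end elsewhere, and a letter shown twice may be renamed. We write $[X,Y]=XY-YX$. The {\it 4-term relation} now reads
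$$[i,u]\ot u+u\ot[i,u]=0 .$$
The {\it 1-term relation} sets a diagram equal to zero if one of its chords crosses no other.

\begin{defn}
A {\bf weight system} is a function on chord diagrams, with values in a commutative ring, whose linear extension respects the 1-term and 4-term relations.
\end{defn}

Let $\mathcal A$ be the abelian group generated by chord diagrams, modulo the 4-term relation alone. Connected sum is a well-defined commutative product on $\mathcal A$ \cite{bn}. All calculations with diagrams below take place in $\mathcal A$, so their conclusions hold for every weight system.

\section{Intersection Graphs} \label{S:graphs}

\begin{defn}
Two chords {\bf cross} if their ends alternate. The {\bf intersection graph} $\Gamma(D)$ has the chords of $D$ as vertices and the crossing pairs as edges. The {\bf number of loops} of a graph is its first Betti number.
\end{defn}

Chmutov, Duzhin and Lando \cite{cdl} proposed the Intersection Graph Conjecture:

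\begin{conj}
Chord diagrams with isomorphic intersection graphs have the same value under every weight system.
\end{conj}

The conjecture is false. Morton and Cromwell \cite{mc} distinguished a pair of mutant knots by an invariant of order 11, and an argument of Le shows that this is incompatible with the conjecture (see \cite{cl}). Chmutov and Lando \cite{cl} proved a converse: if an invariant does not distinguish mutants, its weight system depends only on intersection graphs. The conjecture has been established:
\begin{itemize}
\item in degrees at most 10, in characteristic zero, by this converse and Murakami's theorem \cite{mu} that invariants of order at most 10 do not distinguish mutants;
\item for particular weight systems, including those of $\mathfrak{sl}_2$ and $\mathfrak{gl}(1|1)$ \cite{cl};
\item when the graph is a tree \cite{cdl};
\item when the graph has one loop (Mellor \cite[Theorem 1]{me1}).
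\end{itemize}

Mellor asked whether there is a counterexample with two loops \cite[Question 2]{me1}. He also pointed out that no explicit counterexample had been exhibited, and proposed a candidate with 15 loops. We know of no later work that settles either point. Our two main results settle both.

\begin{thm} \label{T:two}
If $D_1$ and $D_2$ have the same intersection graph, and this graph has at most two loops, then $D_1=D_2$ in $\mathcal A$. Hence $W(D_1)=W(D_2)$ for every weight system $W$, over any ring.
\end{thm}

\begin{thm} \label{T:three}
The diagrams of degree 11
\begin{align*}
D_1&=4\ (r'p'1q'p'r'q')\ (rp0qprq)\ 2\,1\,3\,2\,4\,3\ 0,\\
D_2&=4\ (r'p'1q'p'r'q')\ 0\ 2\,1\,3\,2\,4\,3\ (rp0qprq)
\end{align*}
have the same intersection graph. It is the union of the pentagon $01234$ and the squares $0pqr$ and $1p'q'r'$, and so has three loops. There is a real-valued weight system taking different values on $D_1$ and $D_2$.
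\end{thm}

(The parentheses are only for legibility.) Thus the conjecture holds for all graphs with at most $k$ loops if and only if $k\le2$. We will deduce Theorem~\ref{T:two} from Theorem~\ref{T:adm}, which also covers certain graphs with any number of loops. The proof does not assume the earlier results on trees and single loops.

\section{Shares, Decorations, and Branches} \label{S:shares}

Call a word {\it closed} if each of its letters occurs in it twice. We start from the generalized 4-term relation of \cite{cdl}.

\begin{lem} \label{L:gen}
Suppose that $X_1\cdots X_s$ is closed, apart possibly from a single occurrence of $i$. Then
$\sum_k X_1\ot\cdots\ot[i,X_k]\ot\cdots\ot X_s=0$.
\end{lem}
{\sc Proof:} Expand each commutator by the Leibniz rule. The terms belonging to the two ends of a chord cancel by the 4-term relation, and $[i,i]=0$. $\Box$

In particular, a closed word can be moved freely around the circle.

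\begin{defn}
A {\bf decoration} $a$ is a pair of words $(X,Y)$ with $XY$ closed. For a letter $u$ we put $a_u=XuY$, and say that $a$ has been placed on this end of $u$.
\end{defn}

In the language of \cite{cdl,me1}, a decoration is a share surrounding one end of a chord. Moving it to the other end of that chord preserves the intersection graph. The diagrams of Theorem~\ref{T:three} differ by such a move. In this section we find two situations in which the move does preserve the class in $\mathcal A$: when the decoration is a tree, and when the chord is short.

The ends of a set of chords cut the circle into arcs, which we call its {\it gaps}. A set of chords is {\it connected} if its intersection graph is connected. If $T$ is a tree with root $\ell$, a {\it $T$-chord} is a pair of words $(a_\ell,b_\ell)$ such that the diagram $a_\ell b_\ell$ has intersection graph $T$.

\begin{lem} \label{L:gap}
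(i) If $K$ and $K'$ are disjoint connected sets of chords, and no chord of $K$ crosses a chord of $K'$, then $K'$ lies in one gap of $K$.

(ii) Suppose $\Gamma(D)$ is connected, and consists of a rooted tree $T$ and a graph $K$, joined by one edge at the root $\ell$. Then the ends of $T$ form two unbroken subwords of $D$, which make up a $T$-chord.
\end{lem}
{\sc Proof:} (i) Each chord of $K'$ has all of $K$ on one side, so its ends lie in one gap. Chords of $K'$ which cross must lie in the same gap.

(ii) The ends of $\ell$ lie in different gaps of $K$. By (i), each component of $T-\ell$ lies in one gap of $K$. This gap contains an end of $\ell$, because the component has a chord crossing $\ell$. $\Box$

Let $E$ be a nonempty diagram, and consider the free abelian group on its gaps. For an end $p$ of a chord, let $\partial p$ be the gap after $p$ minus the gap before $p$. Let $N$ be the subgroup generated by the elements $\partial p+\partial p'$, where $p,p'$ are the two ends of a chord.

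\begin{lem} \label{L:tree}
Fix a rooted tree $T$. Let $E(g,g')\in\mathcal A$ be obtained by inserting the two words of a $T$-chord in the gaps $g$ and $g'$ of $E$ (side by side if $g=g'$). Then $E(g,g')$ does not depend on the choice of $T$-chord, and depends on the gaps only through $\pm(g'-g)$ modulo $N$.
\end{lem}

Two special cases will be used, both in the proof and afterwards. First, if the root crosses just one chord $u$ of $E$, with ends $p,p'$, then $g'-g\equiv\pm\partial p\equiv\mp\partial p'$. So the $T$-chord can be moved to surround either end of $u$ immediately. Second, when $T$ is a single vertex $j$, we get for {\it any} decoration $a$
\begin{equation} \label{E:pass}
a_hj\ot jh=ja_h\ot hj ,
\end{equation}
since the two values of $g'-g$ differ by the sum of $\partial p$ over the closed word $a_hh$.

Relations of this kind go back to \cite{cdl}. Dogolazky showed that the one for a single chord holds without dividing by 2, and Mellor gave versions for trees; see \cite[Section 3.2]{me2}. We include a short proof of the form we need.

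\medskip
{\sc Proof:} We induct on the size of $T$. By Lemma~\ref{L:gap}(ii), each component $T_k$ of $T-\ell$ appears inside $a_\ell$ or $b_\ell$ as a $T_k$-chord whose root crosses only $\ell$ outside $T_k$. By induction we can move these, one after another, onto a prescribed end of $\ell$, and give each a prescribed form. So the choice of $T$-chord does not matter. In particular $E(g,g')=E(g',g)$, and we may use a $T$-chord of the form $(a_\ell,\ell)$.

Since $a_\ell\ell$ is closed, $\theta=E(g,g)$ is independent of $g$. Extend $E(\cdot,\cdot)$ bilinearly. The 4-term relation for the undecorated end of $\ell$ says that $E(g,z)=0$ for $z\in N$. Define
$$Q\Big(\sum n_g\,g\Big)=\sum_{\{g,g'\},\ g\ne g'}n_gn_{g'}\big(E(g,g')-\theta\big).$$
Then $Q(g'-g)=\theta-E(g,g')$ and $Q(-v)=Q(v)$. The coefficients of any $z\in N$ have sum zero, so
$$Q(v+z)=Q(v)+Q(z)+E(v,z)=Q(v)+Q(z).$$
It remains to show that $Q(z)=0$ for a generator $z=\partial p+\partial p'$. Taking $v=-\partial p$ gives $Q(z)=Q(\partial p')-Q(\partial p)$. If $u$ is the chord with ends $p,p'$, we must therefore prove that $a_\ell u\ell\ot u=u\ot a_\ell u\ell$. The 4-term relation and the symmetry of $E(\cdot,\cdot)$ give
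\begin{align*}
a_\ell u\ell\ot u-\theta&=a_\ell u\ot\ell u-a_\ell u\ot u\ell,\\
u\ot a_\ell u\ell-\theta&=\ell u\ot a_\ell u-u\ell\ot a_\ell u=a_\ell u\ot\ell u-ua_\ell\ot\ell u .
\end{align*}
If $T$ is a single vertex, the last terms of the two lines agree after exchanging the names $\ell$ and $u$. This proves the lemma for that tree, and with it (\ref{E:pass}). For larger $T$, the last terms agree by (\ref{E:pass}). $\Box$

\begin{defn}
A {\bf branch} at a vertex $u$ of a graph is a rooted tree whose root is joined to $u$ by an edge. If $\tau$ is a collection of branches at chords of a diagram $E$, then $E[\tau]$ is obtained by placing each branch, as a decoration, on an end of its chord.
\end{defn}

By the first special case of Lemma~\ref{L:tree}, the class of $E[\tau]$ does not depend on which ends are used, on the order of the branches, or on how they are drawn. Together with Lemma~\ref{L:gap}(ii), the same special case gives:

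\begin{lem} \label{L:branch}
Let $E$ be a subdiagram of $D$. If $\Gamma(D)$ is connected and is obtained from $\Gamma(E)$ by adding the branches $\tau$, then $D=E[\tau]$.
\end{lem}

We now return to arbitrary decorations. The next lemma is the familiar fact that a share slides past a trivalent vertex, written in terms of chords.

\begin{lem} \label{L:transfer}
For any decoration $a$, $[a_i,h]=[i,a_h]$.
\end{lem}
{\sc Proof:} Display the other ends of $i$ and $h$ on two more arcs. By Lemma~\ref{L:gen},
\begin{align*}
[a_i,h]\ot i\ot h&=a_i\ot[h,i]\ot h=a_i\ot h\ot[i,h],\\
[i,a_h]\ot i\ot h&=a_h\ot i\ot[h,i].
\end{align*}
The right-hand sides agree after exchanging the names $i$ and $h$. $\Box$

\begin{lem} \label{L:flip}
Let $a$ be any decoration, and let $X$ be the empty word, a letter $h$, or a word $hj$ with $h\neq j$. Then $a_iXi=iXa_i$.
\end{lem}
{\sc Proof:} Lemma~\ref{L:gen} gives $a_ii=ia_i$, and this word is closed. Using Lemma~\ref{L:transfer}, we then have
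$$a_ihi-iha_i=[a_i,h]i-i[h,a_i]=[i,a_h]i-i[a_h,i]=ii\,a_h-a_h\,ii=0 .$$
Now let $\varepsilon=a_ihji-ihja_i$. When $[a_i,h][j,i]-[i,h][j,a_i]$ is expanded, six of the eight terms cancel by the cases just proved, leaving $\varepsilon$. So Lemma~\ref{L:transfer} gives
$$\varepsilon=[i,a_h][j,i]-[i,h][a_j,i].$$
Put $S_{hj}=a_hj-ha_j$, and display the other ends of $h$ and $j$. We use Lemma~\ref{L:gen} to move both commutators to those ends, and then apply the 4-term relation to the second end of $h$:
\begin{align*}
\varepsilon\ot h\ot j&=S_{hj}\ot[i,h]\ot[j,i]=S_{hj}\ot i\ot[j,[h,i]]\\
&=S_{hj}\ot i\ot(jhi-jih-hij+ihj).
\end{align*}
Lemma~\ref{L:transfer} says that $S_{hj}+S_{jh}=0$, so the two middle terms cancel after renaming. Equation (\ref{E:pass}) says, after renaming, that $S_{hj}\ot jh=0$. Hence also $S_{hj}\ot hj=S_{jh}\ot jh=0$. So the two outer terms vanish. $\Box$

Our last tool moves a branch from one chord to another. Call a set $F$ of edges of $\Gamma(E)$ {\it tight} if for each $uv\in F$ we have chosen an end of $u$ and an end of $v$ which are neighbors on the circle, the chosen pairs being disjoint. For $J\subset F$, let $E_J$ be the result of transposing the pairs belonging to $J$. Its intersection graph is $\Gamma(E)-J$. Alternating sums of such diagrams are used in \cite{cv} and \cite[Section 6]{me1} to describe primitive elements.

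\begin{lem} \label{L:slide}
If $F$ is tight and $uv\in F$, then $\sum_{J\subset F}(-1)^{|J|}E_J[\tau]$ is unchanged when one branch of $\tau$ is moved from $u$ to $v$.
\end{lem}
{\sc Proof:} Place that branch, as a decoration $a$, on the end of $u$ in the chosen pair. Place all other branches at $u$ and $v$ on the ends outside this pair. For $J\not\ni uv$, the terms $J$ and $J\cup\{uv\}$ combine into one expression containing $\pm[a_u,v]$. By Lemma~\ref{L:transfer}, we may replace this by $\pm[u,a_v]$. $\Box$

\section{Diagrams with Two Loops: Definitions and Results} \label{S:defs}

The {\it core} of a connected graph is what remains after deleting vertices of degree one, one at a time, for as long as possible. The graph is recovered from its core by adding branches.

\begin{defn}
A {\bf theta graph} is a union of three paths $P_1,P_2,P_3$ from a vertex $u$ to another vertex $v$, which are otherwise disjoint. We denote their lengths by $l\le m\le n$.

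A {\bf chain} is a union of {\bf blocks} $B_1,\dots,B_r$, $r\ge1$, each an edge or a cycle, with $B_1$ and $B_r$ cycles, such that $B_i\cap B_{i+1}$ is one vertex $w_i$ and nonconsecutive blocks are disjoint. It is {\bf spaced} if $w_{i-1}$ and $w_i$ are not adjacent whenever $B_i$ is a cycle and $1<i<r$.

A graph is {\bf admissible} if the core of each of its components is a vertex, a theta graph or a spaced chain.
\end{defn}

\begin{thm} \label{T:adm}
Chord diagrams with the same admissible intersection graph are equal in $\mathcal A$.
\end{thm}

A core with at most two loops is a vertex, a cycle, a theta graph, or two cycles which share a vertex or are joined by a path. So Theorem~\ref{T:adm} contains Theorem~\ref{T:two}.\footnote{Another family of graphs satisfying the conjecture is treated in \cite{br}. We know that paper only from its abstract, which does not name the family, so there may be some overlap with Theorem~\ref{T:adm}.} The word ``spaced'' cannot be dropped, because the graph of Theorem~\ref{T:three} is a chain.

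Deleting an edge preserves admissibility. Indeed, deleting an edge outside the core splits off a tree, and deleting an edge of a theta graph leaves one loop. In a chain, deleting an edge block or an edge of $B_1$ or $B_r$ leaves cores which are subchains or vertices, while deleting an edge of any other cycle replaces that block by a row of edge blocks. We can therefore induct on the number of edges. For a connected admissible graph $\Gamma$, the inductive hypothesis is:
\begin{itemize}
\item[(H)] Theorem~\ref{T:adm} holds for all graphs with fewer edges than $\Gamma$.
\end{itemize}

A {\it realization} of a graph $G$ is a chord diagram whose chords are labeled by the vertices of $G$, so that crossing corresponds to adjacency. For a path $P=(c_0,\dots,c_n)$ we write $\bar P$ for the reversed path, and put
$$\Lambda(P)=(c_1c_0)(c_2c_1)\cdots(c_nc_{n-1}).$$
We will prove four propositions. In the last three, $\Gamma$ has core $G$ and branches $\tau$.

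\begin{prop} \label{P:real}
(i) The realizations of a cycle $c_0\dots c_{n-1}$ are the cyclic word $\Lambda(c_0,\dots,c_{n-1},c_0)$ and its mirror image, which is obtained by the relabeling $c_k\mapsto c_{-k}$ (indices modulo $n$).

(ii) A theta graph has a realization only if $l\le2$. Up to relabeling, the realization is then unique. It is $\Lambda(P_2)\Lambda(P_3)$ if $l=1$, and $\Lambda(P_2)\,j\,\Lambda(\bar P_3)\,j$ if $P_1=(u,j,v)$.
\end{prop}

\begin{prop} \label{P:theta}
Assume (H). If $G$ is a theta graph, then $E[\tau]$ is the same for all realizations $E$ of $G$.
\end{prop}

\begin{prop} \label{P:glue}
If $G$ is a spaced chain, and two realizations $E,E'$ of $G$ have the same restriction to each block, then $E[\tau]=E'[\tau]$.
\end{prop}

\begin{prop} \label{P:mirror}
Assume (H). Let $E$ realize a spaced chain $G$, and let $B_i$ be a cycle. Then there is a realization $E'$ with $E'[\tau]=E[\tau]$ which is the mirror image of $E$ on $B_i$ and agrees with $E$ on every other block.
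\end{prop}

These imply Theorem~\ref{T:adm}. If $\Gamma$ is connected, then by Lemma~\ref{L:branch} every diagram with graph $\Gamma$ equals $E[\tau]$ for some realization $E$ of $G$. A vertex or an edge has only one realization, and a cycle has two. So the propositions show that $E[\tau]$ does not depend on $E$. The disconnected case follows, because a diagram is an iterated connected sum of its components.

\section{Proof of the Conjecture for Admissible Graphs} \label{S:proof}

We will use the following observation twice. Suppose that deleting a chord $w$ and all chords crossing it leaves a connected or empty set. That set lies on one side of $w$. So $w$ has a {\it short side}, containing one end of each chord crossing $w$ and nothing else.

\medskip
{\sc Proof of Proposition~\ref{P:real}:} The words displayed are realizations by inspection. We must show that there are no others.

(i) This is clear for $n=3$, so let $n\ge4$. Every chord has a short side. After taking the mirror image if necessary, the word contains $c_1c_0c_2c_1$. Suppose it contains $c_kc_{k-1}c_{k+1}c_k$. Since $c_{k-1}$ does not cross $c_{k+1}$, the short side of $c_{k+1}$ must begin at the end shown, and so the word continues as $c_{k+1}c_kc_{k+2}c_{k+1}$. By induction this determines the whole word.

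(ii) Let $Z$ be the subdiagram on the induced cycle $P_1\cup P_2$, and let $P_3=(u,q_1,\dots,q_{n-1},v)$. Suppose first that $n=2$. If $l=1$, then $Z$ consists of three mutually crossing chords, and $q_1$ surrounds two neighboring ends. If $l=2$, three parallel chords are crossed by the two parallel chords $u,v$. In both cases the unlabeled diagram is unique.

Now let $n\ge3$. Since $Z-u$ is connected and does not cross $q_1$, the chord $q_1$ surrounds just one end of $Z$, which belongs to $u$. Likewise $q_{n-1}$ surrounds just an end of $v$. Moreover $q_1$ and $q_{n-1}$ have ends in a common gap of $Z$. For $n=3$ this is because they cross. For $n>3$ it is the gap containing $q_2,\dots,q_{n-2}$, given by Lemma~\ref{L:gap}(i). So these ends of $u$ and $v$ are neighbors in $Z$, say in the order $uv$. The diagram is obtained from $Z$ by replacing this $uv$ by a word $X$ which contains all ends of the $q_k$.

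The cyclic word $Xuv$ realizes a cycle of length $n+1\ge4$. In the word of such a cycle, neighboring letters have the form $c_{k+1}c_k$ or $c_kc_{k+2}$, and only the first kind are adjacent vertices. So (i) forces $X=\Lambda(P_3)$. The same description of neighboring letters, applied to $Z$, shows that $l\le2$. It also shows that $l$ determines the gap between $u$ and $v$ up to a rotation of the unlabeled diagram $Z$ (if $Z$ is a triangle, all its gaps are related by rotations). Hence the unlabeled diagram is unique. $\Box$

\medskip
{\sc Proof of Proposition~\ref{P:theta}:} Let $E$ be the realization displayed in Proposition~\ref{P:real}(ii). Any other is a relabeling of $E$ by an automorphism of $G$. So we must show that $E[\sigma\tau]=E[\tau]$ for each automorphism $\sigma$, where $\sigma\tau$ has at $\sigma(c)$ the branches which $\tau$ has at $c$. All the collections $\sigma\tau$ give graphs isomorphic to $\Gamma$, so it is enough to treat a set of generators.

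Suppose $\sigma$ maps $P_1$ to itself, possibly reversing it. The set $F$ of edges of $P_2\cup P_3$ is tight, by the pairs in the words $\Lambda$, and is preserved by $\sigma$. The only vertex which can lie outside this cycle is $j$, and $\sigma$ fixes it. So $\sigma\tau$ is obtained from $\tau$ by moving branches along edges of $F$. Lemma~\ref{L:slide} gives
\begin{equation} \label{E:sum}
\sum_{J\subset F}(-1)^{|J|}E_J[\tau]=\sum_{J\subset F}(-1)^{|J|}E_{\sigma J}[\sigma\tau].
\end{equation}
Both terms indexed by $J$ have intersection graph isomorphic to $\Gamma-J$. By (H) they are equal when $J\ne\emptyset$. Hence they are also equal when $J=\emptyset$.

An automorphism can move $P_1$ only if $l=m=2$, say $P_2=(u,q,v)$. In that case we need one more generator, the transposition of $j$ and $q$. Place the branches at $u$ and $v$ on their ends in $\Lambda(\bar P_3)$. Then $E[\tau]$ contains the word $a_jb_quvqj$, where $a$ and $b$ consist of the branches at $j$ and $q$. The pair $(a_j,j)$ is a $T$-chord for some tree $T$, and $b_qq$ is closed. By Lemma~\ref{L:tree} we may replace the word by $b_qa_juvjq$, which effects the transposition. $\Box$

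\medskip
{\sc Proof of Proposition~\ref{P:glue}:} Fix $w=w_i$, and let $G'=B_1\cup\dots\cup B_i$ and $G''=B_{i+1}\cup\dots\cup B_r$. By Lemma~\ref{L:gap}(i), $G''-w$ lies in one gap of $G'-w$. This gap contains exactly one end of $w$, since $w$ crosses chords of both sets. Therefore
$$E=a'_w\,a''_w ,$$
where $a'_w$ is obtained by cutting open the restriction $E|G'$ at one end of $w$ and deleting that end, and $a''_w$ is obtained in the same way from $E|G''$. So $E$ is determined by its two restrictions and a choice of an end of $w$ in each.

We claim that $E[\tau]$ does not depend on these two choices. Changing the choice in $E|G'$ moves the decoration $a''$ from one end of $w$ in $E|G'$ to the other. The vertex $w$ has at most two neighbors in $G'$. Deleting it and these neighbors from $G'$ leaves a connected or empty graph; when $B_i$ is a cycle and $i>1$, this is because the chain is spaced. So in $E|G'$ the chord $w$ has a short side with at most two letters. Place the branches at these neighbors on their ends outside the short side, and include all branches at vertices of $G''$ in $a''$. Lemma~\ref{L:flip} now shows that the move does not change $E[\tau]$. The choice in $E|G''$ is treated symmetrically.

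Suppose that $E$ and $E'$ agree on $B_1\cup\dots\cup B_i$. By changing the choices at $w_i$, we can make them agree on $B_1\cup\dots\cup B_{i+1}$. This alters neither $E[\tau]$ nor the restriction of $E$ to any block. Doing so for $i=1,\dots,r-1$ turns $E$ into $E'$. $\Box$

\medskip
{\sc Proof of Proposition~\ref{P:mirror}:} Write $E|B_i=\Lambda(c_0,\dots,c_{n-1},c_0)$, where $c_0$ is shared with another block if $r>1$. Let $F$ be the set of edges of the path $c_1\dots c_{n-1}$. Let $\sigma$ send $c_k$ to $c_{-k}$ and fix all other letters.

Suppose first that $i=1$ or $i=r$. By the description in the previous proof, $E$ is the word of the cycle with a decoration $a$, possibly empty, on one end of $c_0$. Then $F$ is tight, and $\sigma$ is an automorphism of $G$ which preserves $F$ and moves only vertices of that path. So (\ref{E:sum}) holds, and (H) gives $E[\tau]=E[\sigma\tau]$ as before. We take $E'$ to be $E$ relabeled by $\sigma$.

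Now let $1<i<r$. Besides $a$, there is a second decoration $b$ on an end of some $c_m$, and $2\le m\le n-2$ because the chain is spaced. Let $Z$ be the diagram with $a$ but without $b$, so that $F$ is tight in $Z$. If $J\subset F$ and $2\le k\le n-2$, then one side of $c_k$ in $Z_J$ contains at most an end of $c_{k-1}$ and an end of $c_{k+1}$. Neither of these chords is $c_0$, and their branches can be placed on their other ends. So, by Lemma~\ref{L:flip}, it does not matter on which end of $c_k$ we put $b$ (the branches at $c_k$ being moved along with it).

The proof of Lemma~\ref{L:slide} used only that each decoration on $u$ or $v$ can be placed on either end. It therefore applies with $b$, together with the branches at its own chords, counted as one more branch, as long as $b$ stays on $c_2,\dots,c_{n-2}$. In the alternating sum over $J\subset F$, we may thus move $b$ from $c_m$ to $c_{n-m}$, and the branches at each $c_k$ to $c_{-k}$. The term $J$ of the old sum and the term $\sigma J$ of the new sum both have intersection graph isomorphic to $\Gamma-J$. By (H) they agree for $J\neq\emptyset$, and hence for $J=\emptyset$. After relabeling by $\sigma$, the new term for $J=\emptyset$ is the required $E'[\tau]$. $\Box$

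\medskip
Theorems \ref{T:adm} and \ref{T:two} are now proved.

\section{A Counterexample with Three Loops} \label{S:three}

Lemma~\ref{L:flip} moves a decoration past two letters. To prove Theorem~\ref{T:three}, we measure the failure of this move for three letters. We use the standard construction of weight systems from Lie algebras \cite{bn,cdm}. The algebra will be $\g=\mathfrak{su}(4)$; the invariants of Morton and Cromwell \cite{mc} also come from the special unitary groups.

Fix an invariant positive definite inner product $\langle\,,\rangle$ on $\g$ and an orthonormal basis $\{e_i\}$. Let $U$ be the universal enveloping algebra, and $C=\sum e_ie_i$ its Casimir element. Given a diagram $D$, cut its word open anywhere, substitute a basis vector for each letter, and sum over all substitutions. The result $W(D)$ is a central element of $U$, independent of the cut, and $W$ respects the 4-term relation. Its deframing
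\begin{equation} \label{E:deframe}
W'(D)=\sum_K(-C)^{|K|}\,W(D-K),
\end{equation}
where $K$ runs over all sets of chords, also respects the 1-term relation \cite{cdm}.

Let $U_d$ be the span of products of at most $d$ elements of $\g$. By the Poincar\'e--Birkhoff--Witt theorem, $U_d$ is spanned by the powers $\xi^k$ with $\xi\in\g$ and $k\le d$, and $U_d/U_{d-1}$ is the space of homogeneous polynomials of degree $d$ on $\g$. We call the image of an element in this space its {\it symbol} in degree $d$. Symbols multiply, and the symbol of $\xi\in\g$ is $x\mapsto\langle x,\xi\rangle$.

For $\eta,\zeta\in\g$, define elements of $U_3$ by
$$M(\eta,\zeta)=\sum_{p,q}[e_p,\eta][e_q,e_p][\zeta,e_q],\qquad a(\eta)=\sum_r\big[e_r,M(\eta,e_r)\big].$$
Both maps are $\g$-equivariant; in particular $[\xi,a(\eta)]=a([\xi,\eta])$. For $z\in U$ put
$$\Delta(z)=\sum_i\big(a(e_i)\,z\,e_i-e_i\,z\,a(e_i)\big).$$
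From now on $D_1$ and $D_2$ are the diagrams of Theorem~\ref{T:three}. Each consists of the word $4102132430$ of the pentagon, with a copy of the decoration $rp\,u\,qprq$ on an end of $u=0$ and another on an end of $u=1$. This decoration adds the square $upqr$. So both have the stated intersection graph $\Gamma$.

\begin{lem} \label{L:reduce}
$\displaystyle W'(D_1)-W'(D_2)=W(D_1)-W(D_2)=\sum_{h,j}e_j\,a(e_h)\,\Delta\big(M(e_h,e_j)\big).$
\end{lem}
{\sc Proof:} Deleting any vertex or edge of $\Gamma$ leaves at most two loops. By Theorem~\ref{T:two}, the terms of (\ref{E:deframe}) with $K\ne\emptyset$ are the same for $D_1$ and $D_2$. This gives the first equality.

In both diagrams, replace $21\,32\,43$ by $[2,1][3,2][4,3]$, and replace each decorated end $r\,pu\,qp\,rq$ by $\big[r,[p,u][q,p][r,q]\big]$. Each of these 11 commutators corresponds to a different edge of $\Gamma$, and taking its second term deletes exactly that edge. (For an outer commutator, the edge is $ur$.) So we have replaced each diagram by an alternating sum of diagrams with graphs $\Gamma-J$, where $J$ runs over subsets of the 11 edges. By Theorem~\ref{T:two}, the terms with $J\neq\emptyset$ are the same in the two sums, so their difference is still $D_1-D_2$. Applying $W$, with $e_i,e_h,e_j$ substituted for the letters $0,1,4$, gives the second equality. $\Box$

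For $x\in\g$, define a vector $\alpha(x)\in\g$ and a cubic form $\varphi_x$ on $\g$ by
$$\langle\alpha(x),\eta\rangle=\tr\big(\ad\eta\,(\ad x)^3\big),\qquad \varphi_x(y)=\langle\alpha(x),(\ad y)^3x\rangle .$$
Regarding cubic forms as symmetric tensors gives them a positive definite inner product $(\,,)$, for which $(\langle\cdot,\xi\rangle^3,\varphi)=\varphi(\xi)$.

\begin{lem} \label{L:symbol}
(i) In degree 3, the symbol of $M(\eta,\zeta)$ is $x\mapsto\langle\eta,(\ad x)^3\zeta\rangle$, and the symbol of $a(\eta)$ is $x\mapsto\langle\alpha(x),\eta\rangle$.

(ii) If $z\in U_3$ has symbol $\hat z$ in degree 3, then $\Delta(z)\in U_4$, and its symbol in degree 4 is $x\mapsto-2(\hat z,\varphi_x)$.
\end{lem}
{\sc Proof:} (i) The symbol of $[\zeta,\eta]$ is $\langle\eta,(\ad x)\zeta\rangle$, and the first claim follows by matrix multiplication. By equivariance, $a(\eta)=\sum_rM([e_r,\eta],e_r)$. Its symbol is
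$$\sum_r\langle[e_r,\eta],(\ad x)^3e_r\rangle=\sum_r\langle e_r,\ad\eta\,(\ad x)^3e_r\rangle=\langle\alpha(x),\eta\rangle .$$

(ii) It suffices to take $z=\xi^k$ with $k\le3$. Let $A=\ad\xi$, a skew-symmetric operator. We move each $\xi$ to the left, using $\eta\xi=\xi\eta-A\eta$ and $a(\eta)\xi=\xi a(\eta)-a(A\eta)$. This gives
$$\Delta(\xi^k)=\sum_{s=0}^k(-1)^s\binom ks\xi^{k-s}t_s,\qquad
t_s=\sum_i\big(a(A^se_i)\,e_i-(-1)^se_i\,a(A^se_i)\big).$$
For even $s$ we have $t_s=a\big(\sum_i[A^se_i,e_i]\big)=0$, because $A^s$ is symmetric. Since $a(Ae_i)=[a(\xi),e_i]$, we also have $t_1=[a(\xi),C]=0$. Therefore $\Delta(\xi^k)=0$ for $k\le2$, and $\Delta(\xi^3)=-t_3\in U_4$. By (i), the symbol of $-t_3$ is
$$-2\sum_i\langle\alpha(x),A^3e_i\rangle\langle x,e_i\rangle=-2\varphi_x(\xi),$$
as required. $\Box$

\medskip
{\sc Proof of Theorem~\ref{T:three}:} Let $m_{hj}$ be the cubic form $y\mapsto\langle e_h,(\ad y)^3e_j\rangle$. By Lemmas \ref{L:reduce} and \ref{L:symbol}, $W'(D_1)-W'(D_2)$ lies in $U_8$, and the value at $x$ of its symbol in degree 8 is
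$$-2\sum_{h,j}\langle x,e_j\rangle\langle\alpha(x),e_h\rangle\,(m_{hj},\varphi_x)=-2\,(\varphi_x,\varphi_x).$$
The inner product is positive definite. So it is enough to show that the polynomial
$$\varphi_x(y)=\tr\Big(\ad\big([y,[y,[y,x]]]\big)\,(\ad x)^3\Big)$$
is not identically zero on $\g\times\g$. We may check this on the complexification $\mathfrak{sl}_4(\mathbb C)$. In terms of matrix units, take $y=E_{12}+E_{23}+E_{31}$, and let $x=\operatorname{diag}(0,1,2,-3)$. Then
$$[y,x]=E_{12}+E_{23}-2E_{31},\qquad [y,[y,x]]=3E_{32}-3E_{21},$$
and $\eta=[y,[y,[y,x]]]=\operatorname{diag}(-3,6,-3,0)$. Hence
$$\varphi_x(y)=2\sum_{i<k}(\eta_i-\eta_k)(x_i-x_k)^3=2(9+0-81-9+384-375)=-144 .$$
So $W'(D_1)\ne W'(D_2)$. Composing $W'$ with a suitable linear functional on $U$ gives the real-valued weight system. $\Box$

By the result on degrees at most 10 quoted in Section~\ref{S:graphs}, no counterexample in characteristic zero has fewer chords. By Theorem~\ref{T:two}, none over any ring has fewer loops. Every larger number of loops also occurs:

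\begin{cor}
For every $k\ge3$ and $n\ge2k+5$, the conjecture fails for a connected graph with $n$ vertices and exactly $k$ loops.
\end{cor}
{\sc Proof:} Since $\g$ is simple, $\sum_{p,q}\langle[e_p,e_q],\eta\rangle e_pe_q=\kappa\eta$ for a constant $\kappa>0$. It follows that
$$\sum_pe_p\eta e_p=(C+\kappa)\eta,\qquad \sum_{p,q}e_pe_q\eta e_pe_q=(C+\kappa)(C+2\kappa)\eta .$$
On one end of the chord $2$, in both $D_1$ and $D_2$, nest $k-3$ decorations of the form $st\,2\,st$ and $n-2k-5$ of the form $s\,2\,s$. These add triangles and leaves to $\Gamma$, giving $n$ vertices and $k$ loops. In each term of (\ref{E:deframe}), the new chords contribute a central factor which is the same for both diagrams. As before, the terms in which an old chord is deleted cancel in the difference. Summing the others, we find that each leaf multiplies $W'(D_1)-W'(D_2)$ by $(C+\kappa)-C=\kappa$, and each triangle multiplies it by
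$$(C+\kappa)(C+2\kappa)-2C(C+\kappa)+C^2=\kappa(C+2\kappa).$$
The product is nonzero, because $U$ has no zero divisors. $\Box$

\section{Questions} \label{S:questions}

We now know how many loops a counterexample needs, but not which graphs are counterexamples. Even for chains, Theorems \ref{T:three} and \ref{T:adm} leave some cases open.

\begin{quest}
Which chains that are not spaced satisfy the conjecture?
\end{quest}

Our counterexample depends on moving a decoration at a cut vertex of the graph.

\begin{quest}
What is the least number of loops in a counterexample whose graph has no cut vertex?
\end{quest}

Finally, we have not decided Mellor's conjecture \cite[Conjecture 2]{me1} that the two diagrams obtained from projections of the Conway and Kinoshita--Terasaka knots are inequivalent. They too have degree 11.

\begin{quest}
Is their difference, in $\mathcal A\ot\mathbb Q$, a nonzero multiple of $D_1-D_2$?
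\end{quest}

\begin{thebibliography}{99}
\bibitem{bn} D. Bar-Natan, On the Vassiliev knot invariants, {\it Topology} 34 (1995), 423--472.
\bibitem{cdl} S. Chmutov, S. Duzhin and S. Lando, Vassiliev knot invariants I, II, III, {\it Adv. Soviet Math.} 21 (1994), 117--145.
\bibitem{cdm} S. Chmutov, S. Duzhin and J. Mostovoy, {\it Introduction to Vassiliev Knot Invariants}, Cambridge University Press, 2012.
\bibitem{cl} S. Chmutov and S. Lando, Mutant knots and intersection graphs, {\it Algebr. Geom. Topol.} 7 (2007), 1579--1598.
\bibitem{cv} S. Chmutov and A. Varchenko, Remarks on the Vassiliev knot invariants coming from $sl_2$, {\it Topology} 36 (1997), 153--178.
\bibitem{me1} B. Mellor, The intersection graph conjecture for loop diagrams, {\it J. Knot Theory Ramifications} 9 (2000), 187--211.
\bibitem{me2} B. Mellor, Tree diagrams for string links II: determining chord diagrams, arXiv:math/0408286.
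\bibitem{mc} H. Morton and P. Cromwell, Distinguishing mutants by knot polynomials, {\it J. Knot Theory Ramifications} 5 (1996), 225--238.
\bibitem{mu} J. Murakami, Finite type invariants detecting the mutant knots, in {\it Knot Theory} (volume dedicated to K. Murasugi), Osaka University, 2000.
\bibitem{br} A new family satisfying the intersection graph conjecture, in {\it Proceedings of Bridges 2018}, 225--230.
\end{thebibliography}
\end{document}
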